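\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eqk}{\stackrel{k}{\equiv}}

\title{\bf\Large A short proof for modulo orientations with bounded out-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that residues modulo $k$ are prescribed at the vertices of a graph $G$ and that they add up to $|E(G)|$. Hasanvand proved that if $G$ is $(3k-3)$-edge-connected, then they are realized by the out-degrees of an orientation with $|d^+_G(v)-d_G(v)/2|<k$ at every vertex $v$. We give a short self-contained proof, in which the out-degrees are found by minimizing a sum of squares over the spanning forests with two components. For $k\ge 3$ it needs only edge-connectivity $2k$. The argument simplifies a recent method of Jafari and of Naserasr, and it also yields Hasanvand's out-degree bounds for graphs with $2k-2$ edge-disjoint spanning trees.
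\end{abstract}

%==============================================================================
\section{Introduction}

All graphs considered here are finite and loopless, and they may have parallel edges. Let $G$ be a graph with vertex set $V$ and edge set $E$. For $A\subseteq V$, put $A^c=V\setminus A$, let $e_G(A)$ count the edges inside $A$, and let $d_G(A)$ count the edges between $A$ and $A^c$. Degrees, out-degrees and in-degrees are written $d_G(v)$, $d^+_G(v)$ and $d^-_G(v)$. For other real functions on vertices or edges, the value on a set means the sum over that set, unless we say otherwise. The indicator function of a vertex $u$ is $\chi_u$, and $\omega(G)$ is the number of components of $G$.

The letter $k$ always stands for a positive integer, and $x\eqk y$ means that $x-y\in k\mathbb{Z}$. A mapping $p:V\to Z_k$ is {\bf admissible} if $p(V)\eqk |E|$, and a {\bf $p$-orientation} is an orientation with $d_G^+(v)\eqk p(v)$ for all $v$. In formulas we represent the values of $p$ by integers. The {\bf excess} of an orientation is the function $b=d^+_G-d_G/2$ on $V$. Thus $b(V)=0$, and exactly $b(A)+d_G(A)/2$ edges leave $A$.

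We call $G$ {\bf $m$-tree-connected} if it has $m$ edge-disjoint spanning trees. For an integer-valued function $l$, we call it {\bf $(m,l)$-partition-connected} if the trees can be chosen so that the remaining edges have an orientation with out-degree at least $l(v)$ at each $v$. When $|V|\ge 2$, the {\bf strength} of $G$ is
$$\sigma(G)=\min\Big\{\frac{|S|}{\omega(G-S)-1}\;:\;S\subseteq E,\ \omega(G-S)\ge 2\Big\}.$$
To {\bf lift} two edges $ux$ and $uy$ is to delete them and, if $x\ne y$, to add an edge $xy$.

In 2012 Thomassen~\cite{Thomassen} showed that edge-connectivity $2k^2+k$ guarantees a $p$-orientation for every admissible $p$. Lov\'asz, Thomassen, Wu, and Zhang (2013)~\cite{LTWZ} lowered this to $3k-3$ for odd $k$. Hasanvand (2017) extended their bound to all $k$ and gained control of the out-degrees.

\begin{thm}[{\cite[Corollary 3.5]{Hasanvand}}]\label{thm:H}
Let $G$ be a $(3k-3)$-edge-connected graph and let $p:V\to Z_k$ be admissible. Then $G$ has a $p$-orientation in which every vertex $v$ satisfies
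\begin{equation}\label{eq:goal}
|d^+_G(v)-d_G(v)/2|<k.
\end{equation}
Moreover, at one given vertex $z$, the out-degree can be chosen to be any integer that is congruent to $p(z)$ and is allowed by \eqref{eq:goal}.
\end{thm}

His proof, like that of~\cite{LTWZ}, examines a minimal counterexample to a stronger statement, which has a pre-oriented vertex, an exceptional vertex, and a cut condition depending on $p$. Recently, Jafari (2026) found a different approach to $p$-orientations. It rests on an approximation lemma for the cycle space, based on work of Alon, Buci\'c, and Davies~\cite{ABD}.

\begin{thm}[\cite{Jafari}]\label{thm:J}
If $\sigma(G)>k$, and in particular if $G$ is $2k$-edge-connected, then $G$ has a strongly connected $p$-orientation for every admissible $p:V\to Z_k$.
\end{thm}

Naserasr (2026)~\cite{Naserasr} then gave a graph-theoretic proof of the estimate behind this theorem. He starts from a fractional packing of spanning trees and approximates it by product weights. He then establishes the electrical identities for unit currents, minimizes an energy over real edge assignments, and passes to a limit. This estimate bounds the excess of a vertex by a multiple of its degree, so it does not give \eqref{eq:goal} directly.

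In this paper, we give a short proof of the following theorem. It contains Theorem~\ref{thm:H}, because $\lambda\le 3k-3$ for every $k$.

\begin{thm}\label{thm:main}
Put $\lambda=2k$ if $k\ge 3$, and $\lambda=2k-2$ if $k\le 2$. Then both conclusions of Theorem~\ref{thm:H} hold for every $\lambda$-edge-connected graph $G$ and every admissible $p:V\to Z_k$.
\end{thm}

The constant $2k$ is Jafari's. For odd $k\ge 11$ it cannot be lowered, by the examples of Han, Li, Wu, and Zhang~\cite{HLWZ}.

The closest earlier argument is Naserasr's, and we keep two of its ideas: product weights on spanning trees, and a quadratic minimization. The simplification is to minimize over the excesses themselves, with the objective written as a sum of squares over two-component forests. The required inequality then comes from expanding $(x-k)^2-x^2$. This removes the unit currents, the orthogonality relations, and the cycle space. We also obtain the weights directly from the strength, so that neither a tree-packing theorem nor a limit of solutions is needed. A lifting lemma turns the resulting estimate into \eqref{eq:goal}, and the statement about $z$ follows by gluing copies of the graph. The only graph-theoretic theorem that we use without proof is Hall's marriage theorem.

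In Section~\ref{sec:partition}, which is not needed for Theorem~\ref{thm:main}, we apply the same estimate to partition-connected graphs. In particular, we recover the second result announced in~\cite{Hasanvand}.

\begin{thm}[{\cite[Theorem 1.5]{Hasanvand}}]\label{thm:tree}
Let $k\ge 3$, let $G$ be $(2k-2)$-tree-connected, let $z\in V$, and let $p:V\to Z_k$ be admissible. Then $G$ has a $p$-orientation in which every vertex $v\ne z$ satisfies
$$k-1\le d^+_G(v)\le \max\{2k-2,\ d_G(v)-(k-1)\}.$$
\end{thm}

The inductive statement \cite[Theorem 3.3]{Hasanvand} and its variants with cut conditions depending on $p$ are neither used nor reproved here.

%==============================================================================
\section{Basic tools: liftings and prescribed out-degrees}\label{sec:tools}

Suppose that $H$ arises from $G$ by liftings. Then $d_H(A)\le d_G(A)$ for all $A$. Every orientation of $H$ induces an orientation of $G$ with the same excess: undo the liftings one at a time, making each restored pair a directed path or a directed cycle of length two. If $p$ is admissible for $G$, then $p'=p-(d_G-d_H)/2$ is admissible for $H$, and $p'$-orientations of $H$ induce $p$-orientations of $G$.

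The first lemma is a special case of Mader's splitting theorem~\cite{Mader}. For even $\lambda$ the usual uncrossing argument (see~\cite{Frank}) is short, so we include it. Degrees are reduced in a similar way in~\cite{Hasanvand} for $k=2$, and in~\cite{Naserasr} for signed graphs.

\begin{lem}[\cite{Mader}]\label{lem:lift}
Let $\lambda\ge0$ be even, let $G$ be $\lambda$-edge-connected, and let $d_G(u)\ge\lambda+2$. Then two edges at $u$ can be lifted so that the graph stays $\lambda$-edge-connected.
\end{lem}

\begin{proof}
Fix an edge $ux$. Call $X\subseteq V\setminus\{u\}$ \emph{dangerous} if $x\in X$ and $d_G(X)\le\lambda+1$. For a set $X$ avoiding $u$, lifting $ux$ and $uy$ lowers $d_G(X)$ by two if $x,y\in X$, and does not change it otherwise. So we need a second edge $uy$ with $y$ in no dangerous set. If there is no dangerous set, any second edge will do.

Let $X$ and $Y$ be dangerous sets, neither containing the other. Since $ux$ joins $X\cap Y$ to $(X\cup Y)^c$, counting edges gives
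$$2\lambda+2\ge d_G(X)+d_G(Y)\ge d_G(X\setminus Y)+d_G(Y\setminus X)+2\ge 2\lambda+2.$$
Hence $d_G(X)=\lambda+1$ and $d_G(X\setminus Y)=\lambda$. It follows that $d_G(X\cap Y)$ is odd, and so it is at least $\lambda+1$. Therefore $d_G(X\cup Y)\le d_G(X)+d_G(Y)-d_G(X\cap Y)\le\lambda+1$. Consequently, the union $U$ of all dangerous sets is dangerous. As $d_G(U)<d_G(u)$, some edge $uy$ has $y\notin U$.
\end{proof}

The second lemma is Hakimi's orientation theorem, stated in terms of the excess.

\begin{lem}[\cite{Hakimi}]\label{lem:hakimi}
Let $b:V\to\mathbb{R}$ be such that $b(V)=0$ and $g=b+d_G/2$ is integer-valued. If $b(A)+d_G(A)/2>-1$ for every $A\subseteq V$, then $b$ is the excess of an orientation of $G$.
\end{lem}

\begin{proof}
The number $b(A)+d_G(A)/2=g(A)-e_G(A)$ is an integer, so $g(A)\ge e_G(A)\ge 0$. Give each vertex $v$ exactly $g(v)$ slots. By Hall's theorem, each edge can be assigned its own slot at one of its ends. All slots are used, since $g(V)=|E|$. Direct each edge away from the end that holds its slot.
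\end{proof}

%==============================================================================
\section{Orientations modulo $k$: the edge-connected case}

\subsection{Weighted spanning trees and a sum of squares}

In this subsection $|V|\ge 2$. We identify spanning forests with their edge sets, and $T$ ranges over the spanning trees of $G$. Given positive edge weights $w_e$, we write
$$w_F=\prod_{e\in F}w_e\quad\text{for a spanning forest $F$},\qquad W=\sum_T w_T.$$
The weights below are the maximum entropy weights familiar from~\cite{AGMOS}. The minimization is the one in~\cite{Naserasr}, with a greedy tree taking the place of a tree packing.

\begin{lem}\label{lem:weights}
If $0<t<\sigma(G)$, then there are positive edge weights such that $\sum_{T\ni e}w_T\le W/t$ for every edge $e$.
\end{lem}

\begin{proof}
For $x:E\to[0,\infty)$, put
$$\Phi(x)=\sum_T\exp\big(x(E)/t-x(T)\big).$$
Build a spanning tree $T_0$ greedily, scanning the edges in increasing order of $x$. For $r\ge 0$, let $S_r=\{e:x(e)>r\}$. Then $T_0\setminus S_r$ is a maximal forest of $G-S_r$, so
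$$|T_0\cap S_r|=\omega(G-S_r)-1\le |S_r|/\sigma(G).$$
Integrating over $r$ gives $x(T_0)\le x(E)/\sigma(G)$. Since $t<\sigma(G)$, it follows that $\Phi(x)\to\infty$ as $x(E)\to\infty$. So $\Phi$ attains its minimum at some $x$, and there its partial derivatives are nonnegative. With $w_e=\exp(-x(e))$, the derivative with respect to $x(e)$ is $\exp(x(E)/t)\big(W/t-\sum_{T\ni e}w_T\big)$.
\end{proof}

The next theorem is the main step. In substance, its statement is the estimate of~\cite{Jafari,Naserasr}.

\begin{thm}\label{thm:round}
Let $0<t<\sigma(G)$, and let $a:V\to\mathbb{R}$ satisfy $a(V)\eqk0$. Then there is a function $b:V\to\mathbb{R}$ with $b(V)=0$ and $b(v)\eqk a(v)$ for all $v$, such that for every $A\subseteq V$,
$$|b(A)|\le \frac{k}{2t}\,d_G(A).$$
\end{thm}

\begin{proof}
Take the weights of Lemma~\ref{lem:weights}. Among the functions $b$ with $b(V)=0$ and $b(v)\eqk a(v)$ for all $v$, choose one that minimizes
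$$Q(b)=\sum_F w_F\, b(X_F)^2.$$
Here $F$ ranges over the spanning forests with exactly two components, and $X_F$ is the vertex set of either component; the choice does not matter, as $b(V)=0$. Such functions exist because $a(V)\eqk 0$. The minimum is attained because $b(X_F)\in a(X_F)+k\mathbb{Z}$, so that $Q$ takes only finitely many values below any bound.

For an edge $e=uv$ and a tree $T\ni e$, let $T_{u,e}$ be the vertex set of the component of $T-e$ containing $u$. Put
$$f(u,e)=\frac1W\sum_{T\ni e}w_T\, b(T_{u,e}).$$
Since $b(T_{u,e})=-b(T_{v,e})$, we have $f(u,e)=-f(v,e)$. For fixed $T$ and $u$, the sets $T_{v,e}$ with $e=uv\in T$ partition $V\setminus\{u\}$, and hence the corresponding numbers $b(T_{u,e})$ add up to $b(u)$. Averaging over $T$ gives $b(u)=\sum_{e\ni u}f(u,e)$. When we sum over $u\in A$, the edges inside $A$ cancel, and we get
$$b(A)=\sum_{e=uv:\ u\in A,\ v\notin A}f(u,e).$$
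So it is enough to show that $f(u,e)\le k/(2t)$ for each edge $e=uv$ and each choice of its end $u$.

Compare $b$ with $b'=b-k\chi_u+k\chi_v$. The term of $F$ in $Q$ can change only if $F$ separates $u$ from $v$, and these forests are exactly the forests $T-e$ with $T\ni e$. By the minimality of $Q(b)$ and Lemma~\ref{lem:weights},
\begin{align*}
0\le w_e\big(Q(b')-Q(b)\big)
&=\sum_{T\ni e}w_T\Big(\big(b(T_{u,e})-k\big)^2-b(T_{u,e})^2\Big)\\
&=k^2\sum_{T\ni e}w_T-2kWf(u,e)\;\le\; 2kW\Big(\frac{k}{2t}-f(u,e)\Big).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The definition of $f$ is Kirchhoff's formula~\cite{Kirchhoff} for the electrical current with sources $b$, and $Q(b)/W$ is the energy of that current. This is the link with~\cite{Naserasr}. The proof above uses neither fact.
\end{remark}

\subsection{Graphs with edge-connectivity at least $2k$}

Let $\lambda$ be as in Theorem~\ref{thm:main}, that is, $\lambda=2k$ for $k\ge 3$ and $\lambda=2k-2$ for $k\le2$. We first prove \eqref{eq:goal}, together with the same bound for small cuts.

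\begin{thm}\label{thm:cuts}
Let $G$ be $\lambda$-edge-connected and let $p:V\to Z_k$ be admissible. Then $G$ has a $p$-orientation whose excess $b$ satisfies $|b(A)|<k$ whenever $|A|=1$ or $d_G(A)\le\lambda+1$.
\end{thm}

\begin{proof}
We may assume that $|V|\ge2$ and consider only nonempty proper sets $A$. By Lemma~\ref{lem:lift} and the first paragraph of Section~\ref{sec:tools}, we may also assume that all degrees are at most $\lambda+1$. Then every set in question has $d_G(A)\le\lambda+1$.

Suppose that $k\ge3$. If $G-S$ has $r\ge2$ components, then each of them is left by at least $2k$ edges of $S$, so $|S|\ge kr$. Hence we can choose $t$ with $k<t<\sigma(G)$. Theorem~\ref{thm:round}, applied to $a=p-d_G/2$, gives a function $b$ with $|b(A)|<d_G(A)/2$ for all nonempty proper sets $A$. By Lemma~\ref{lem:hakimi}, it is the excess of an orientation, and this is a $p$-orientation. Both numbers $d_G(A)/2\pm b(A)$ are positive integers. So if $d_G(A)\le 2k+1$, then
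$$|b(A)|\le d_G(A)/2-1<k.$$

Suppose that $k\le2$. Then any $p$-orientation will do, since $|b(A)|\le d_G(A)/2\le k-1/2$. For $k=1$, every orientation is a $p$-orientation. For $k=2$, the graph is connected, and in any orientation an even number of vertices have out-degree of the wrong parity. Reversing all edges of an undirected path between two of them corrects these two and changes no other parity. Repeating this gives a $p$-orientation.
\end{proof}

The following corollary completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:H}.

\begin{cor}\label{cor:z}
Let $G$ be $\lambda$-edge-connected, let $p:V\to Z_k$ be admissible, and let $z\in V$. If $\beta\eqk p(z)-d_G(z)/2$ and $|\beta|<k$, then $G$ has a $p$-orientation satisfying \eqref{eq:goal} in which $z$ has excess $\beta$.
\end{cor}

\begin{proof}
If $\beta=0$, then \eqref{eq:goal} forces this value. Otherwise, exactly one other number $\beta'\in(-k,k)$ is congruent to $\beta$, and $|\beta'|\ge1/2$. By Lemma~\ref{lem:lift}, we may assume that $d_G(z)\le\lambda+1$.

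Take $2k$ disjoint copies of $G$ and identify all copies of $z$. The resulting graph $G^*$ is $\lambda$-edge-connected. Prescribe the residue $0$ at $z$ and copy $p$ at the other vertices. This mapping is admissible; let $b$ be the excess of an orientation given by Theorem~\ref{thm:cuts}. The $i$th copy $A_i$ of $V\setminus\{z\}$ has $d_{G^*}(A_i)\le\lambda+1$, so $|b(A_i)|<k$.

The orientation of the $i$th copy of $G$ has excess $-b(A_i)$ at $z$, and so it satisfies \eqref{eq:goal}. It is a $p$-orientation, because the residues at the other vertices determine the residue at $z$. Thus $-b(A_i)\in\{\beta,\beta'\}$. If all $2k$ of these numbers were equal to $\beta'$, we would have $|b(z)|=2k|\beta'|\ge k$, a contradiction. So some copy has the required orientation.
\end{proof}

%==============================================================================
\section{Orientations modulo $k$: the partition-connected case}\label{sec:partition}

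In this section we deduce the out-degree bounds for partition-connected graphs from Theorem~\ref{thm:round}. The liftings in Case 2 below are of the kind used in~\cite[Section 4.1]{Hasanvand}. Note that an $m$-tree-connected graph has strength at least $m$, since every spanning tree has at least $\omega(G-S)-1$ edges in $S$.

\begin{thm}\label{thm:partition}
Let $G$ be $(k,l)$-partition-connected, let $z\in V$, and let $p:V\to Z_k$ be admissible. Let $s$ and $s_0$ be integer-valued functions on $V$ such that
\begin{equation}\label{eq:hyp}
s+s_0+k-1\le d_G\qquad\text{and}\qquad \max\{s,s_0\}\le l+1-\chi_z.
\end{equation}
Then $G$ has a $p$-orientation with $d^+_G\ge s$ and $d^-_G\ge s_0$.
\end{thm}

\begin{proof}
Partition $E$ into spanning trees $T_1,\ldots,T_k$ and a set $R$, where each edge of $R$ is \emph{owned} by one of its ends and each vertex $v$ owns at least $l(v)$ edges. By increasing $l$, we may assume that $v$ owns exactly $l(v)$ edges. We use induction on $|E|$. If $V=\{z\}$, then $s,s_0\le0$ and there is nothing to prove, so let $n=|V|\ge2$.

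There are two reductions. To \emph{fix} an edge from $x$ to $y$, we give it this direction, delete it, and lower $p(x)$, $s(x)$ and $s_0(y)$ by one. When we lift two edges, we lower $p$, $s$ and $s_0$ at each vertex by half of the degree it loses. Both reductions preserve admissibility and the first inequality of \eqref{eq:hyp}, and a solution for the reduced graph gives one for $G$. So we only have to keep the trees and the second inequality.

\medskip\noindent
{\bf Case 1. A vertex $v$ owns an edge, and $\min\{s(v),s_0(v)\}<l(v)+1-\chi_z(v)$.}

Fix this edge in the direction that lowers the larger of $s(v)$ and $s_0(v)$, or in either direction if they are equal. The second inequality still holds after $l(v)$ drops by one.

\medskip\noindent
{\bf Case 2. A vertex $v$ owns an edge $vy$, and $d_G(v)>k+l(v)$.}

If some edge $xv\in R$ is owned by $x$, lift it with $vy$ and let $x$ own the new edge, if there is one. Otherwise, $v$ has degree at least two in some $T_i$. Choose $xv\in T_i$ not on the path of $T_i$ from $v$ to $y$, lift it with $vy$, and replace $T_i$ by the spanning tree $T_i-xv+xy$. Either way, $l$ drops at each vertex by half of the degree lost, as do $s$ and $s_0$.

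\medskip\noindent
{\bf Case 3. A vertex $v\ne z$ has degree $k$.}

Then $v$ is a leaf of every $T_i$ and meets no edge of $R$. By \eqref{eq:hyp}, the numbers $s(v)$, $s_0(v)$ and $s(v)+s_0(v)$ are at most one. So the permitted out-degrees of $v$ include $0,\ldots,k-1$ or $1,\ldots,k$, and one of these is congruent to $p(v)$. Fix the edges at $v$ accordingly and delete $v$.

\medskip\noindent
{\bf Case 4. None of the previous cases applies.}

If $l(v)\ge1$, then $2(l(v)+1-\chi_z(v))+k-1\le d_G(v)\le k+l(v)$, which forces $v=z$ and $l(z)=1$. By \eqref{eq:hyp}, it is therefore enough to find a $p$-orientation in which no vertex is a source or a sink, except possibly $z$ when $l(z)=0$.

Let $H$ be the graph on $V$ formed by $n$ copies of each $T_i$ and one spanning star centred at $z$. Then $\sigma(H)\ge nk+1$. Choose $t$ with $nk+k/(k+1)<t<nk+1$, and apply Theorem~\ref{thm:round} to $H$ and $a=p-d_G/2$. The resulting function $b$ satisfies
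$$|b(A)|\le\frac{k}{2t}\,d_H(A)\le\frac{n\,d_G(A)+n-1}{2n}<\frac{d_G(A)}{2}+1$$
for all $A$. By Lemma~\ref{lem:hakimi}, it is the excess of a $p$-orientation of $G$. Every $v\ne z$ has $d_G(v)\ge k+1$, so $d_H(v)\le n\,d_G(v)+1<(t/k)\,d_G(v)$. If $l(z)=1$, then also $d_H(z)=n(d_G(z)-1)+n-1<(t/k)\,d_G(z)$. At all these vertices $|b(v)|<d_G(v)/2$, so none of them is a source or a sink.
\end{proof}

\begin{cor}[{\cite[Theorem 4.3]{Hasanvand}}]\label{cor:partition}
Let $k\ge3$, let $G$ be $(2k-2,l_0)$-partition-connected, let $z\in V$, and let $p:V\to Z_k$ be admissible. If integer-valued functions $s$ and $s_0$ satisfy $s+s_0+k-1\le d_G$ and $\max\{s,s_0\}\le l_0+(k-1)(1-\chi_z)$, then $G$ has a $p$-orientation with $s\le d^+_G\le d_G-s_0$.
\end{cor}

\begin{proof}
Directing $k-2$ of the trees toward $z$ shows that $G$ is $(k,l)$-partition-connected for $l=l_0+(k-2)(1-\chi_z)$. Now apply Theorem~\ref{thm:partition}.
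\end{proof}

In~\cite{Hasanvand} this corollary is stated with loops allowed. That version follows by deleting each loop and lowering $p$, $s$, $s_0$ and $l_0$ by one at its vertex. Theorem~\ref{thm:tree} is trivial for $|V|=1$. Otherwise it is the case $l_0=0$ of the corollary, with $s(z)=s_0(z)=0$, and with $s(v)=k-1$ and $s_0(v)=\min\{k-1,\,d_G(v)-(2k-2)\}$ for $v\ne z$.

%==============================================================================
\end{document}
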